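\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\be}{\mathbf e}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Quiver Grassmannians with Schubert components}
\author{Claude}
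\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerulli Irelli, Feigin and Reineke proved that the quiver Grassmannians of a catenoid representation of an equioriented type $A$ quiver have Schubert varieties as irreducible components. We define catenoids for arbitrary quivers, and show that $M$ is catenoid if and only if all irreducible components of the quiver Grassmannians of $M^{\oplus3}$ are abstractly isomorphic to Schubert varieties of Kac--Moody groups. The exponent $3$ is optimal. In equioriented type $A$ we give a criterion for a single component, with $M$ arbitrary, to be a Schubert variety, and we determine the Schubert varieties which occur.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma$ be a finite quiver, possibly with loops and oriented cycles, and let $M$ be a finite--dimensional complex representation of $\Gamma$. The subrepresentations of $M$ of dimension vector $\be$ form the quiver Grassmannian $\Gr_\be(M)$, which we consider with its reduced structure. This paper addresses the question of when its irreducible components are Schubert varieties. By a \emph{Schubert variety} we mean a finite--dimensional Schubert variety in a partial flag variety of any Kac--Moody group \cite{Ku}.

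The degenerate flag varieties of type $A$ are quiver Grassmannians for the equioriented quiver $\Gamma_n=(1\to2\to\cdots\to n)$ \cite{CFR1}, and Cerulli Irelli and Lanini identified them with Schubert varieties \cite{CL}. Cerulli Irelli, Feigin and Reineke \cite{CFR2} extended this to the \emph{catenoid} representations of $\Gamma_n$, those whose indecomposable summands lie on one path of the Auslander--Reiten quiver. They use a projective resolution to embed the quiver Grassmannians of $M$ into flag manifolds. Their main theorem says that this construction is stable under a Borel subgroup exactly for catenoids, and that the components are then Schubert varieties. For some particular nilpotent representations of the loop and of the oriented cycle, affine Schubert varieties were found in \cite{FFR,FLP1,FLP2}.

These results do not say what happens for other quivers. Even for $\Gamma_n$, the converse in \cite{CFR2} concerns one specific embedding, and the components may be Schubert varieties although $M$ is not catenoid (Example~\ref{Ex:sharp}). We remove both restrictions.

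In Section~\ref{setup} we define catenoids for every quiver. Put $A=\bC\Gamma/\operatorname{Ann}M$. The condition is that $M$ is a direct sum of uniserial modules, and that $\ve M$ is a uniserial $\End(M)$--module for each primitive idempotent $\ve\in A$. For $\Gamma_n$ this is the notion of \cite{CFR2}. We write $M^k$ for $M^{\oplus k}$.

\begin{main}\label{A}
For a representation $M$ of an arbitrary finite quiver, the following are equivalent.
\begin{enumerate}
\item $M$ is catenoid.
\item For all $k$ and $\be$, each connected component of $\Gr_\be(M^k)$ is isomorphic to a union of Schubert varieties in a product of partial affine flag varieties of type $A$, and the Schubert cells are the orbits of a Borel subgroup of $\Aut(M^k)$.
\item For all $\be$, each irreducible component of $\Gr_\be(M^3)$ is isomorphic, as an abstract variety, to a Schubert variety.
\item For all $\be$, each irreducible component of $\Gr_\be(M^3)$ admits an action of a unipotent group with finitely many orbits.
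\end{enumerate}
The exponent $3$ cannot be replaced by $2$, even for $\Gamma_3$.
\end{main}

The main implication is (4)$\Rightarrow$(1). Its difficulty is that the group in (4) has a priori nothing to do with $M$. We link the two by showing that, for suitable components $Z$, the elementary matrices of $GL_3(\End M)$ generate a normal subgroup of the connected linear automorphism group of $Z$.

For $\Gamma_n$ we can dispense with powers and treat one component at a time. For a subvariety $Z\subset\Gr_\be(M)$ put
\[
M_Z=\Big(\sum_{N\in Z}N\Big)\Big/\Big(\bigcap_{N\in Z}N\Big).
\]
Then $Z$ is naturally a subvariety of a quiver Grassmannian of $M_Z$.

\begin{main}\label{B}
Let $M$ be any representation of $\Gamma_n$. Let $Z$ be an irreducible component of $\Gr_\be(M)$ or, more generally, an irreducible closed subvariety stable under a maximal torus of $\Aut(M)$. The following are equivalent.
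\begin{enumerate}
\item $Z$ is isomorphic to a Schubert variety.
\item A unipotent group acts on $Z$ with finitely many orbits.
\item There is a decomposition $M_Z=C_1\oplus\dots\oplus C_s$ into catenoids such that $Z=Z_1\times\dots\times Z_s$, where $Z_t$ is a Schubert variety in the natural embedding of a quiver Grassmannian of $C_t$.
\end{enumerate}
Up to isomorphism, the irreducible components with these properties, for varying $n$, $M$ and $\be$, are exactly the Schubert varieties $X_w$ in partial flag manifolds of type $A$ whose maximal coset representative $w$ avoids the pattern $4231$.
\end{main}

The same method shows that the theorem of \cite{CL} extends to no other Dynkin quiver.

\begin{main}\label{C}
Let $\Gamma$ be a connected Dynkin quiver and $A=\bC\Gamma$. The variety $\Gr_{\mathbf{dim}\,A}(A\oplus A^*)$ is isomorphic to a Schubert variety if and only if $\Gamma$ is equioriented of type $A$.
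\end{main}

For single components over quivers other than $\Gamma_n$ we prove only a necessary condition, valid for sums of thin representations (Proposition~\ref{Prop:thin}). Note that every projective variety is a quiver Grassmannian for some quiver \cite{Re}.

Section~\ref{setup} contains the definitions and two lemmas on unipotent groups. Section~\ref{affine} constructs the embeddings into affine flag varieties. Theorem~\ref{A} is proved in Section~\ref{converse}, and Theorems~\ref{B} and~\ref{C} in Section~\ref{single}.

\section{The setup}\label{setup}

\subsection{General definitions}
We regard $M$ as a module over the finite--dimensional algebra $A=\bC\Gamma/\operatorname{Ann}M$. For an $A$--module $X$, let $\Gr(X)=\bigsqcup_\be\Gr_\be(X)$ be the variety of all submodules. Its tangent space at $N$ is contained in $\Hom_A(N,X/N)$. The group $\Aut(X)$ is connected, so it preserves each irreducible component.

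Let $\ve\in A$ be an idempotent with $A\ve A=A$. By Morita equivalence $\End(X)=\End(\ve X)$, and $N\mapsto\ve N$, $N'\mapsto AN'$ are inverse bijections between $\Gr(X)$ and the variety of $\ve A\ve$--submodules of $\ve X$. Both are morphisms, because the dimensions of $\ve N$ and $AN'$ depend only on composition factors, which are locally constant. We may therefore replace $A$ by its basic algebra, whose simple modules are one--dimensional.

Let $\Delta_n$, $n\ge1$, be the quiver with vertex set $\ZZ/n\ZZ$ and arrows $a\to a+1$. For integers $i\le j$, let $M[i,j]$ be the representation with basis $b_i,\dots,b_j$, where $b_c$ lies at the vertex $c$ and is sent by the arrow to $b_{c+1}$, and $b_{j+1}=0$. These are the indecomposable nilpotent representations, and the interval is determined up to a shift by $n\ZZ$. As in \cite{CFR2}, write $[i,j]\le[k,l]$ if $i\le k$ and $j\le l$. In this case there is a \emph{standard map}
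\[
M[k,l]\to M[i,j],\qquad b_c\mapsto b_c\ \ (c\le j),\qquad b_c\mapsto0\ \ (c>j).
\]
It is nonzero if and only if the intervals meet. By considering the image of $b_k$, one sees that the nonzero standard maps to the shifts of $[i,j]$ form a basis of $\Hom(M[k,l],M[i,j])$.

\begin{definition}
A nilpotent representation of $\Delta_n$ is \emph{catenoid} if the intervals of its indecomposable summands, together with all their shifts by $n\ZZ$, form a chain. A representation $M$ of an arbitrary quiver is \emph{catenoid} if the basic algebra of $A$ can be written as a product of quotients of algebras $\bC\Delta_n$ so that $M$ corresponds, on each factor, to a catenoid nilpotent representation.
\end{definition}

Representations of $\Gamma_n$ are representations of $\Delta_n$ on which the arrow $n\to1$ vanishes. The next lemma shows that the definition is independent of choices. In particular, for $\Gamma_n$ it agrees with that of \cite{CFR2}.

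\begin{lem}\label{Lem:intrinsic}
$M$ is catenoid if and only if the following two conditions hold.
\begin{itemize}
\item[(C1)] The indecomposable summands of $M$ are uniserial.
\item[(C2)] For each primitive idempotent $\ve\in A$, the $\End(M)$--module $\ve M$ is uniserial.
\end{itemize}
\end{lem}

\begin{proof}
Put $R=\End(M)$. First let $M$ be a nilpotent representation of $\Delta_n$, so that (C1) holds, and fix $a\in\ZZ$. The space $M_a$ has one basis vector $b_a$ for each pair consisting of a summand and one of its intervals containing $a$. Every $R$--submodule of $M_a$ is spanned by basis vectors, because $R$ contains the projections to the summands and, on each summand, the map $b_c\mapsto b_{c+n}$. The submodule generated by a vector with interval $[k,l]$ is spanned by the vectors with intervals $\le[k,l]$. Thus (C2) says that any two intervals which meet are comparable. Disjoint intervals are always comparable, so the lemma holds in this case.

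Both conditions are Morita invariant. It remains to show that they force $A$ to be a Nakayama algebra, since a connected basic Nakayama algebra is a quotient of $\bC\Gamma_n$ or $\bC\Delta_n$ by an admissible ideal \cite[Theorem~V.3.2]{ASS}. By (C2) we have $\ve M=Rx$ for some $x\in\ve L$, where $L$ is an indecomposable summand of $M$. If $a\in A\ve$ and $ax=0$, then $aM=Rax=0$, so $a=0$. Hence $A\ve$ embeds into $L$ and is uniserial by (C1). The same argument for the dual module $M^*$ shows that $\ve A$ is uniserial.
\end{proof}

\begin{example}
A nilpotent operator is catenoid if and only if the sizes of its Jordan blocks differ by at most one. If $\Gamma$ is a tree, for instance a Dynkin quiver, then the quiver of $A$ consists of the vertices and arrows on which $M$ is nonzero. So $M$ is catenoid if and only if each connected component of this subquiver is equioriented of type $A$ and carries a catenoid in the sense of \cite{CFR2}.
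\end{example}

\subsection{Actions of unipotent groups}
We say that an irreducible projective variety $Z$ has \emph{property} (U) if a unipotent group acts on it with finitely many orbits. Schubert varieties have this property by the Bruhat decomposition. For toric varieties it is studied in \cite{Sh}.

Let $H(Z)$ be the largest connected linear subgroup of the algebraic group $\Aut^0(Z)$; it exists by Chevalley's structure theorem. Every action of a connected linear group on $Z$ factors through $H(Z)$, and the Lie algebra of $H(Z)$ is a space of vector fields on $Z$. If $Z$ has (U), then the unipotent radical of every Borel subgroup of $H(Z)$ has finitely many orbits. We use the conjugacy theorems for linear algebraic groups \cite{Bo} freely.

\begin{lem}\label{Lem:torus}
Let $S$ be a torus and $U$ a unipotent group. Suppose that $S\ltimes U$ acts on a variety with finitely many $U$--orbits. Then the $S$--fixed points of each $U$--orbit form a single nonempty orbit of the centralizer $U^S$. In particular, if $Z$ has {\rm(U)} and a torus $S$ acts on $Z$, then each irreducible component of $Z^S$ has {\rm(U)}.
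\end{lem}

\begin{proof}
The connected group $S\ltimes U$ permutes the finitely many $U$--orbits, so it preserves each of them. The stabilizer of a point therefore maps onto $S$, and contains a $U$--conjugate of $S$. Hence each orbit contains an $S$--fixed point $y$. If $uy$ is also fixed, then $S$ and $u^{-1}Su$ are maximal tori of $S\ltimes U_y$. So $uv$ normalizes $S$ for some $v\in U_y$, and then $uv\in U^S$. For the last statement, choose a Borel subgroup of $H(Z)$ containing the image of $S$.
\end{proof}

\begin{lem}\label{Lem:parabolic}
Let $Z$ have {\rm(U)}, and let $G$ be a connected linear group acting on $Z$ whose image in $H(Z)$ is normal. For every $x\in Z$, the image of the stabilizer $G_x$ in the reductive quotient $G/R_u(G)$ is a parabolic subgroup.
\end{lem}

\begin{proof}
Let $K$ be the image of $G$ in $H=H(Z)$. Since $G/G_xR_u(G)\simeq K/K_xR_u(K)$, it suffices to treat $K$. Since $K$ is normal, we may move $x$ within its $H$--orbit. Let $T\ltimes U$ be a Borel subgroup of $H$. By Lemma~\ref{Lem:torus} we may assume that $x$ is fixed by $T$ and that $Ux$ is dense in $Hx$. For the Lie algebras this gives $\fh=\fu+\fh_x$.

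By normality, $S=(T\cap K)^0$ is a maximal torus of $K$, the group $S\ltimes(U\cap K)$ is a Borel subgroup of $K$, and $S$ acts trivially on $\fh/\fk$. For each nonzero character $\alpha$ of $S$, the weight spaces therefore satisfy
\[
\fk^\alpha=\fh^\alpha=(\fu\cap\fk)^\alpha+\fk_x^\alpha .
\]
In the Lie algebra of $K/R_u(K)$, the image of $\fu\cap\fk$ is the sum of the positive root spaces. Hence the image of $\fk_x$ contains all negative root spaces. It also contains the Lie algebra of $S$, so it contains a Borel subalgebra.
\end{proof}

\section{Catenoids and affine flag varieties}\label{affine}

The following is a periodic version of the construction of \cite{CFR2}. The use of lattice chains for nilpotent representations of $\Delta_n$ goes back to Lusztig; see \cite{Ma}, and \cite{FFR,FLP1,FLP2} for special cases.

\begin{prop}\label{Prop:affine}
Let $M$ be a catenoid nilpotent representation of $\Delta_n$ with $m\ge1$ indecomposable summands. Every nonempty $\Gr_\be(M)$ is isomorphic to a union of Schubert varieties in a partial affine flag variety of $SL_m$. The Schubert cells are the orbits of a Borel subgroup of $\Aut(M)$.
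\end{prop}

\begin{proof}
List the summands as $M[i_k,j_k]$, $1\le k\le m$, with $1\le i_k\le n$ and with weakly increasing intervals. Extend the list to $k\in\ZZ$ by $[i_{k+m},j_{k+m}]=[i_k+n,j_k+n]$. Since $M$ is catenoid, both sequences $(i_k)$ and $(j_k)$ are weakly increasing. For $a\in\ZZ$ put
\[
q_a=\max\{k:j_k<a\},\qquad r_a=\max\{k:i_k\le a\}.
\]
Thus $a\in[i_k,j_k]$ if and only if $q_a<k\le r_a$.

Let $v_1,\dots,v_m$ be a basis of $\bC((z))^m$, and define $v_k$ for all $k\in\ZZ$ by $v_{k-m}=zv_k$. The lattices $F_k=\sum_{l\le k}\bC[[z]]v_l$ form the standard chain. We have $M_a=F_{r_a}/F_{q_a}$, where the arrows are induced by inclusions and $z$ identifies the spaces for $a+n$ and $a$. Taking preimages identifies $\Gr_\be(M)$ with the variety of chains $(\Lambda_a)_{a\in\ZZ}$ such that
\begin{equation}\label{Eq:lattices}
\begin{gathered}
\Lambda_a\subset\Lambda_{a+1},\qquad z\Lambda_{a+n}=\Lambda_a,\\
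F_{q_a}\subset\Lambda_a\subset F_{r_a},\qquad\dim\Lambda_a/F_{q_a}=e_a .
\end{gathered}
\end{equation}
Each $\Lambda_a$ is a lattice, since $z\Lambda_a=\Lambda_{a-n}\subset\Lambda_a$. So \eqref{Eq:lattices} defines a projective subvariety of the partial affine flag variety containing the chain $(F_{q_a+e_a})_a$.

Let $\mathcal I$ be the algebra of $\bC((z))$--linear maps preserving all $F_k$. The conditions \eqref{Eq:lattices} are invariant under the Iwahori group $\mathcal I^\times$, so they define a union of Schubert varieties. The action factors through a homomorphism $\mathcal I\to\End(M)$. For $k\le l$, the matrix unit $v_l\mapsto v_k$ induces the standard map $M[i_l,j_l]\to M[i_k,j_k]$. The image of $\mathcal I$ therefore consists of the endomorphisms which are upper triangular modulo the radical of $\End(M)$. Hence the image of $\mathcal I^\times$ is a Borel subgroup of $\Aut(M)$.
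\end{proof}

If $M$ is a representation of $\Gamma_n$, then $F_0\subset\Lambda_1\subset\dots\subset\Lambda_n\subset F_m$. We obtain flags in $F_m/F_0=\bC^m$, and this is the \emph{natural embedding} of \cite{CFR2}.

\begin{example}\label{Ex:sharp}
The representation $M=M[1,3]\oplus M[2,2]$ of $\Gamma_3$ is not catenoid. Write $M^2=(V\to V\oplus W\to V)$ with $\dim V=\dim W=2$. If $e_1=0$, then $\Gr_\be(M^2)$ is a quiver Grassmannian of the catenoid $M[2,3]^2\oplus M[2,2]^2$. If $e_3=2$, it is a quiver Grassmannian of the catenoid $M[1,2]^2\oplus M[2,2]^2$. Otherwise it is empty unless $e_1=e_3=1$, in which case it is $\bP^1\times\Gr(e_2-1,W)$. So all irreducible components of $\Gr(M^2)$ are Schubert varieties.
\end{example}

\section{Group actions on the components of $\Gr(M^3)$}\label{converse}

In this section $A$ is a basic algebra and $M$ is any nonzero $A$--module.

\subsection{Vector fields on full components}
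Put $R=\End(M)$. Let $G\subset\Aut(M^3)=GL_3(R)$ be the closed connected subgroup generated by the elementary matrices $1+\phi E_{pq}$, where $\phi\in R$ and $p\ne q$. Let $p_1,p_2,p_3:M^3\to M$ be the projections.

\begin{definition}
An irreducible component $Z$ of $\Gr(M^3)$ is \emph{full} if its general point $N$ satisfies $p_1(N)=M$ and $N\cap(0\oplus0\oplus M)=0$.
\end{definition}

Both conditions are open, and $Z$ is stable under $GL_3(\bC)$. So it is enough to check each of them at one point of $Z$, after any linear change of coordinates in $M^3=M\otimes\bC^3$.

\begin{prop}\label{Prop:normal}
If $Z$ is full, then the image of $G$ in $H(Z)$ is a normal subgroup.
\end{prop}

\begin{proof}
Let $\lambda(t)=\operatorname{diag}(1,t,t^2)\in GL_3(\bC)$, and let $Z_0\subset Z$ be the closed subset of points of the form $M\oplus N'\oplus0$. For a subspace $D\subset M$, let $\Omega_D\subset Z$ be the affine open set of points which are complementary to $0\oplus D\oplus M$. These sets cover $Z_0$. At least one is nonempty: a general $N\in Z$ lies in $\Omega_D$ when $D$ is a complement to $p_2(N\cap\ker p_1)$.

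Write $M=D'\oplus D$ as a vector space. The points of $\Omega_D$ are graphs of linear maps $M\oplus D'\oplus0\to0\oplus D\oplus M$. The cocharacter $\lambda$ acts on the four blocks of such a map with the following weights:
\[
\begin{array}{c|cccc}
\text{block}&D'\to D&M\to D&D'\to M&M\to M\\ \hline
\text{weight}&0&1&1&2
\end{array}
\]
So $\bC[\Omega_D]$ is a graded ring generated in degrees $0,1,2$, and the map $N\mapsto\lim_{t\to0}\lambda(t)N$ retracts $\Omega_D$ onto $\Omega_D\cap Z_0$. Each nonempty $\Omega_D\cap Z_0$ is thus irreducible. Two nonempty charts have a common point, and both contain its limit. Hence $Z_0$ is a connected projective variety.

A vector field $\xi$ on $Z$ of $\lambda$--weight $d$ is a derivation of $\bC[\Omega_D]$ which lowers degrees by $d$. If $d>2$, it kills the generators, so $\xi=0$. Suppose $d=2$. Then $\xi$ kills the generators of degrees $0$ and $1$, and sends those of degree $2$ to functions of degree $0$. Such functions factor through the retraction, so $\xi$ is determined by its values at the points of $Z_0$. Its value at $N\in Z_0$ is a vector of weight $2$ in $\Hom_A(N,M^3/N)$, that is, an $A$--linear map from the first copy of $M$ to the third. This defines a morphism $Z_0\to R$. It is constant, with value $\phi$ say. The vector field induced by $\phi E_{31}$ has weight $2$ and the same values on $Z_0$, so it equals $\xi$.

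Now regard the Lie algebra $\fh$ of $H(Z)$ as a representation of $GL_3(\bC)$. Scalars act trivially. A nontrivial irreducible subrepresentation therefore has a weight $\mu\ne0$ with $\mu_1\le\mu_2\le\mu_3$ and $\mu_1+\mu_2+\mu_3=0$. The corresponding $\lambda$--weight is
\[
\mu_2+2\mu_3=\mu_3-\mu_1\ge2 .
\]
By the previous paragraph, this subrepresentation lies in the image $\fm$ of $R\otimes\mathfrak{sl}_3$. Thus $\fm$ is the sum of all nontrivial irreducible subrepresentations, and $\fh=\fc\oplus\fm$, where $\fc$ is the space of invariants. For $c\in\fc$ the operator $\operatorname{ad}c$ is equivariant, so $[\fc,\fm]\subset\fm$. Consequently the Lie subalgebra generated by $\fm$ is an ideal of $\fh$. It is also generated by the images of the $\phi E_{pq}$ with $p\ne q$, so it is the Lie algebra of the image of $G$.
\end{proof}

The splitting of $\fh$ into adjoint and trivial representations is familiar from the theory of root--graded Lie algebras \cite{BM}.

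\subsection{Stacked submodules}
Pairs $(X,N)$, consisting of an $A$--module and a submodule, form a Krull--Schmidt category.

\begin{definition}
Let $(X,N)=\bigoplus_s(X_s,N_s)$ be a decomposition into indecomposable pairs. We call $N$ \emph{stacked in} $X$ if
\begin{itemize}
\item every module $X_s$ is indecomposable, and
\item whenever $X_s\simeq X_t$, there is an isomorphism $g:X_s\to X_t$ such that one of $g(N_s)$ and $N_t$ contains the other.
\end{itemize}
\end{definition}

By the Krull--Schmidt theorem, this property does not depend on the decomposition, and it passes to direct summands of pairs.

\begin{cor}\label{Cor:stacked}
If a full component $Z$ has {\rm(U)}, then every $N\in Z$ is stacked in $M^3$.
\end{cor}

\begin{proof}
Let $m_i$ be the multiplicities of the indecomposable summands of $M$. The quotient of $\End(M^3)$ by its radical is $\prod_i\operatorname{Mat}_{3m_i}(\bC)$, and $G$ maps onto $\prod_iSL_{3m_i}$ with unipotent kernel. By Proposition~\ref{Prop:normal} and Lemma~\ref{Lem:parabolic}, the image of $G_N$ contains a Borel subgroup of $\prod_iSL_{3m_i}$. In suitable bases, the linear span of this Borel subgroup is the product of the algebras of all upper triangular matrices. The image of $\End(M^3,N)=\{f:f(N)\subset N\}$ contains this span.

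Lift the diagonal matrix units to a complete set of orthogonal idempotents $\eta_s\in\End(M^3,N)$. They are primitive in $\End(M^3)$, so the modules $X_s=\eta_sM^3$ are indecomposable, and $N=\bigoplus_s\eta_sN$. If $X_s\simeq X_t$, then $\eta_s$ and $\eta_t$ belong to the same matrix factor. One of the two matrix units between them lifts to a map between $X_s$ and $X_t$ which respects $N$. This map is not in the radical, so it is an isomorphism.
\end{proof}

\begin{lem}\label{Lem:two}
Let $L,L'$ be indecomposable modules and $\ve\in A$ a primitive idempotent.
\begin{enumerate}
\item If $N_1\oplus N_2$ is stacked in $L\oplus L$ and $\dim N_1=\dim N_2$, then $N_1$ and $N_2$ are conjugate under $\Aut(L)$.
\item If all $d$--dimensional submodules of $L$ are conjugate under $\Aut(L)$, then there is at most one of them.
\item Let $x\in\ve L$ and $y\in\ve L'$. If $A(x,y)$ is stacked in $L\oplus L'$, then some homomorphism $L\to L'$ sends $x$ to $y$, or some homomorphism $L'\to L$ sends $y$ to $x$.
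\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate from the definition. For (2), the group $\Aut(L)$ is the product of the scalars and a unipotent group. Its orbits in $\Gr(L)$ are therefore affine and connected, and a projective one is a point.

For (3), the module $A(x,y)$ is a quotient of $A\ve$, so it is zero or indecomposable. Being stacked, it lies in an indecomposable direct summand $W$ of $L\oplus L'$. The inclusion $(g,g'):W\to L\oplus L'$ has a left inverse and $\End(W)$ is local. Hence $g$ or $g'$ is an isomorphism, and $g'g^{-1}$ or $g{g'}^{-1}$ is the required map.
\end{proof}

Call $M$ \emph{good} if every irreducible component of $\Gr(M^3)$ has (U). The next lemma gives access to some components which are not full.

\begin{lem}\label{Lem:sub}
Let $M$ be good and $d\ge1$. Suppose that $M$ has at most one submodule of each dimension $\ge d$. Let $N\subset M^2$ be a submodule whose image under some linear combination of the two projections has dimension $\ge d$. Then there is a submodule $L\subset M$ such that $N\subset L^2$ and $N$ is stacked in $L^2$.
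\end{lem}

\begin{proof}
Let $Z$ be a component of $\Gr(M^3)$ containing $N\oplus0$. As $Z$ is $GL_3(\bC)$--stable, the maximum of $\dim p_1(N')$ over $N'\in Z$ is at least $d$. Let $L$ be the unique submodule of this dimension. Then $p_1(N')=L$ for general $N'$, hence $p_1(N')\subset L$ for all $N'\in Z$. By symmetry $Z\subset\Gr(L^3)$. So $Z$ is a component of $\Gr(L^3)$, and it is full, since $N\oplus0$ meets $0\oplus0\oplus L$ trivially. Now apply Corollary~\ref{Cor:stacked} to $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
If $M$ is catenoid, so is $M^k$. After passing to the basic algebra, $\Gr(M^k)$ and $\Aut(M^k)$ are products over its factors. So (1)$\Rightarrow$(2) follows from Proposition~\ref{Prop:affine}. The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear, and the statement on the exponent is Example~\ref{Ex:sharp}. By Lemma~\ref{Lem:intrinsic}, it remains to prove (C1) and (C2) for a good module over a basic algebra.

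\smallskip
\emph{Step 1: direct summands of good modules are good.} Let $M=M'\oplus M''$, and let $\bC^*$ scale $M''$. The fixed locus in $\Gr(M^3)$ is $\Gr({M'}^3)\times\Gr({M''}^3)$. Let $Y$ be a component of $\Gr({M'}^3)$, and choose a component $Z$ of $\Gr(M^3)$ containing $Y\times\{0\}$. Then $Y\times\{0\}$ is a component of $Z^{\bC^*}$, so it has (U) by Lemma~\ref{Lem:torus}.

\smallskip
\emph{Step 2: a good indecomposable $M$ has simple socle.} Let $S_1\ne S_2$ be simple submodules. The submodule $M\oplus S_1\oplus S_2$ meets $\{(0,u,u):u\in M\}$ trivially, so it lies in a full component. By Corollary~\ref{Cor:stacked}, $S_1\oplus S_2$ is stacked in $M^2$. By Lemma~\ref{Lem:two}(1), all simple submodules are conjugate. This contradicts Lemma~\ref{Lem:two}(2).

\smallskip
\emph{Step 3: a good indecomposable $M$ is uniserial.} By Step 2, every nonzero submodule of $M$ is indecomposable. If $M$ is not uniserial, let $d$ be maximal such that there are two submodules of dimension $d$. All of these lie in the unique submodule $M'$ of dimension $d+1$. Let $N_1\ne N_2$ be two of them, so that $N_1+N_2=M'$. By Lemma~\ref{Lem:sub}, applied with $d+1$, the module $N_1\oplus N_2$ is stacked in $L^2$ for some $L\supset M'$. Hence $N_1$ and $N_2$ are conjugate under $\Aut(L)$. This group preserves $M'$ by uniqueness. So all $d$--dimensional submodules of $M'$ are conjugate under $\Aut(M')$, contradicting Lemma~\ref{Lem:two}(2). Together with Step 1, this proves (C1).

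\smallskip
\emph{Step 4: if $L,L'$ are indecomposable summands of a good module, $x\in\ve L$ and $y\in\ve L'$, then $N=A(x,y)$ is stacked in $L\oplus L'$.} If $L\not\simeq L'$, then $X=L\oplus L'$ is good by Step 1. The point $X\oplus N\oplus0$ lies in a full component of $\Gr(X^3)$, and Corollary~\ref{Cor:stacked} applies.

Otherwise we may assume that $L=L'$ and $N\ne0$. The module $L$ is good and uniserial. By Lemma~\ref{Lem:sub} with $d=1$, the module $N$ is stacked in $L_0^2$ for some submodule $L_0\subset L$. By Lemma~\ref{Lem:two}(3), after possibly exchanging $x$ and $y$, it lies in the graph of an endomorphism of $L_0$. Thus $N\cap(0\oplus L)=0$, and $L\oplus N$ lies in a full component of $\Gr(L^3)$. Corollary~\ref{Cor:stacked} applies again.

\smallskip
\emph{Step 5: condition {\rm(C2)}.} Fix a decomposition of a good module $M$ into indecomposables. Every $R$--submodule of $\ve M$ is a sum of cyclic submodules $Rx$ with $x$ in one of the summands. By Step 4 and Lemma~\ref{Lem:two}(3), any two of these cyclic submodules are comparable. Hence $\ve M$ is uniserial. \qed

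\section{Single irreducible components}\label{single}

\subsection{Sums of thin representations}
Let $\Gamma$ be any quiver, and let $M=\bigoplus_{i=1}^mM(i)$ with $\dim M(i)_a\le1$ for all $i$ and $a$. The torus $T=(\bC^*)^m$ scales $M(i)$ through the character $\chi_i$. Let $Z\subset\Gr_\be(M)$ be irreducible, closed and $T$--stable. The sum and the intersection of the $N\in Z$ are $T$--stable, so $M_Z$ is a direct sum of subquotients of the $M(i)$. We may therefore assume that $M=M_Z$, and we do so throughout this subsection.

For a vertex $a$, let $J_a=\{i:M(i)_a\ne0\}$, and choose basis vectors $v_i\in M(i)_a$ for $i\in J_a$. Since $M=M_Z$, a general $N\in Z$ satisfies
\begin{equation}\label{Eq:general}
v_i\notin N_a\quad\text{and}\quad N_a\to M(i)_a\ \text{is onto}\qquad\text{for all }a\text{ and }i\in J_a .
\end{equation}
Let $Y_a\subset\Gr(e_a,M_a)$ be the image of $Z$. Let $\cB_a$ be the set of $I\subset J_a$ whose Pl\"ucker coordinate $p_I$ is not identically zero on $Y_a$. The linear span of $Y_a$ is $\bP(W_a)$, where $W_a$ has the basis $v_I=\bigwedge_{i\in I}v_i$, $I\in\cB_a$. The set $\cB_a$ is the set of bases of the matroid of a general point of $Y_a$, as in \cite{GGMS}.

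We call $i\ne j$ \emph{linked at} $a$ if $\{i,j\}$ is the symmetric difference of two sets $I,I'\in\cB_a$. This means that $i$ and $j$ lie in a common circuit. Hence being equal or linked at $a$ is an equivalence relation \cite[\S4.1]{Ox}. In this situation
\begin{equation}\label{Eq:line}
\text{the line through $[v_I]$ and $[v_{I'}]$ lies in }Y_a .
\end{equation}
Indeed, take the cocharacter with weights $-1$ on $I\cap I'$, $0$ on $\{i,j\}$ and $1$ elsewhere. The limit of a general point of $Y_a$ has exactly two nonzero coordinates, $p_I$ and $p_{I'}$, and its $T$--orbit is dense in the line.

\begin{prop}\label{Prop:thin}
Suppose that $Z$ has {\rm(U)} and that $i,j$ are linked at $a$. After possibly exchanging $i$ and $j$, there is a homomorphism $\phi:M(j)\to M(i)$ with $\phi_a\ne0$ such that $1+t\phi$ preserves $Z$ for all $t\in\bC$.
\end{prop}

\begin{proof}
Actions of connected groups lift to the normalization $\tilde Z$. So $T$ acts on $\tilde Z$, and $\tilde Z$ has (U) because $\tilde Z\to Z$ is finite. Put $H=H(\tilde Z)$.

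\smallskip
\emph{Step 1: $H$ acts on each $Y_b$ by projective transformations.} Let $\mathcal L$ be the pullback to $\tilde Z$ of the Pl\"ucker line bundle of $Y_b$. We claim that $H^0(\tilde Z,\mathcal L)=W_b^*$. The torus grades the ring $\bigoplus_{d\ge0}H^0(\tilde Z,\mathcal L^d)$ by $\ZZ^m$, with $p_I$ in degree $\chi_I=\sum_{k\in I}\chi_k$. This ring is finite over the subring generated by the $p_I$. So a nonzero homogeneous section $s$ of $\mathcal L$ satisfies an equation
\[
s^r+f_1s^{r-1}+\dots+f_r=0,
\]
where $f_d$ is a form of degree $d$ in the $p_I$, $I\in\cB_b$, of multidegree $d\cdot\deg s$. Some $f_d$ is nonzero, so $\deg s$ is a convex combination of the $\chi_I$. An integral point of the unit cube is a vertex, hence $\deg s=\chi_I$ for some $I\in\cB_b$. Then each $f_d$ is a multiple of $p_I^d$. Thus $s/p_I$ is algebraic over $\bC$, and so constant. This proves the claim.

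A line bundle on a normal variety with an action of a connected linear group can be linearized for a finite cover of the group \cite[2.4 and 4.6]{KKLV}. Hence $H$ acts on $\bP(W_b)$, and $\tilde Z\to Y_b$ is equivariant. In particular $H$ preserves $Z\subset\prod_bY_b$, and these actions extend those of $T$.

\smallskip
\emph{Step 2: an element $\xi\in\fh$ of weight $\chi_i-\chi_j$ is induced by a homomorphism $M(j)\to M(i)$.} Fix a vertex $b$, and lift $\xi$ to an endomorphism of $W_b$ of the same weight. It is zero unless $i,j\in J_b$. In that case let $E_{ij}$ be the matrix unit $v_j\mapsto v_i$, acting on the exterior power as a derivation, and let $\cB'=\{I\in\cB_b:j\in I,\ i\notin I\}$. By comparing weights, $\xi v_I=c_IE_{ij}v_I$ with $c_I\in\bC$ for $I\in\cB'$, and $\xi v_I=0$ for all other $I$. In particular $\exp\xi=1+\xi$.

Suppose that $I=J\cup\{j,p\}$ and $I'=J\cup\{j,q\}$ are distinct members of $\cB'$. By \eqref{Eq:line}, the vector $v_J\wedge v_j\wedge(v_p+v_q)$ represents a point of $Y_b$. So does its image under $1+\xi$, which is
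\[
v_J\wedge\big((v_j+c_Iv_i)\wedge v_p+(v_j+c_{I'}v_i)\wedge v_q\big).
\]
This vector is decomposable only if $c_I=c_{I'}$. By the basis exchange axiom, any two members of $\cB'$ are joined by a sequence of such exchanges within $\cB'$. Thus $c_I$ does not depend on $I$.

We conclude that $\exp(t\xi)$ acts on each $Y_b$ as $1+t\phi_b$, for a linear map $\phi_b:M(j)_b\to M(i)_b$. Let $\alpha:b\to c$ be an arrow. Since $\exp(t\xi)$ preserves $Z$, the map $M_\alpha\phi_b-\phi_cM_\alpha$ sends $N_b$ into $N_c$ for all $N\in Z$. This map factors as $M_b\to M(j)_b\to M(i)_c\subset M_c$, so it vanishes by \eqref{Eq:general}. Hence $\phi=(\phi_b)$ is a homomorphism.

\smallskip
\emph{Step 3: existence of $\xi$.} Let $U$ be the unipotent radical of a Borel subgroup of $H$ containing the image of $T$. It has finitely many orbits on $Y_a$. Let $S\subset T$ be the kernel of $\chi_i-\chi_j$. By \eqref{Eq:line}, there is a point $y\in Y_a$ fixed by $S$ but not by $T$. By Lemma~\ref{Lem:torus}, applied to $T$ and then to $S$, we have $y\in U^Sx$ for a $T$--fixed point $x$. As $y\ne x$, some $T$--weight vector $\xi$ in the Lie algebra of $U^S$ does not vanish at $x$. Its weight occurs in the tangent space of $\Gr(e_a,M_a)$ at $x$, so it has the form $\chi_p-\chi_q$ with $p\ne q$. It is trivial on $S$, so it is $\pm(\chi_i-\chi_j)$. Step 2 gives the required $\phi$, and $\phi_a\ne0$ because $\xi$ acts nontrivially on $Y_a$.
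\end{proof}

\begin{example}
Take $M=M[1,3]^3\oplus M[2,2]^3$ and $\be=(1,2,2)$. Then $Z=\Gr_\be(M)$ is a $\bP^3$--bundle over the variety of complete flags in $\bC^3$, and $M_Z=M$. A summand $M[1,3]$ and a summand $M[2,2]$ are linked at the vertex $2$, but there is no nonzero homomorphism between them. So $Z$ is not a Schubert variety, in contrast with Example~\ref{Ex:sharp}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{C}]
The variety $Z=\Gr_{\mathbf{dim}\,A}(A\oplus A^*)$ is irreducible \cite{CFR1}, and for $\Gamma_n$ it is a Schubert variety \cite{CL}. Since $\Gamma$ is a tree, the indecomposable projectives $P_b$ and injectives $I_c$ have dimension at most one at each vertex. If $P_b$ and $I_c$ are both nonzero at $a$, there is a path from $b$ to $c$ through $a$, and hence a map $P_b\to I_c$ which is nonzero at $a$. As $Z$ contains the graphs of all homomorphisms $A\to A^*$, each $Y_a$ is the whole Grassmannian. Moreover $0<e_a<\dim M_a$, where $M=A\oplus A^*$. So $M_Z=M$, and any two elements of $J_a$ are linked at $a$.

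If $\Gamma$ is not equioriented of type $A$, it contains $b\to a\leftarrow c$ or $b\leftarrow a\to c$. Then $P_b$ and $P_c$, respectively $I_b$ and $I_c$, are nonzero at $a$ and admit no nonzero homomorphism in either direction. By Proposition~\ref{Prop:thin}, $Z$ does not have (U).
\end{proof}

\subsection{The equioriented quiver}
We first describe the components for catenoids. Let $F_\bullet$ be the standard flag of $\bC^m$. Given weakly increasing sequences with $0\le q_a\le f_a\le r_a\le m$, consider the variety
\begin{equation}\label{Eq:SQG}
\{\Lambda_1\subset\dots\subset\Lambda_n\subset\bC^m:\ \dim\Lambda_a=f_a,\ F_{q_a}\subset\Lambda_a\subset F_{r_a}\}.
\end{equation}
It is a quiver Grassmannian of the catenoid $(F_{r_a}/F_{q_a})_a$, and by Section~\ref{affine} every nonempty quiver Grassmannian of a catenoid of $\Gamma_n$ has this form. We index Schubert varieties $X_w$ by maximal coset representatives, so that $w$ decreases on each of the blocks into which the $f_a$ cut $\{1,\dots,m\}$. When \eqref{Eq:SQG} is irreducible, it is defined by inclusions in the sense of Gasharov and Reiner \cite{GR}, whose criterion forbids $4231$ and three further patterns. For components, only $4231$ remains.

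\begin{lem}\label{Lem:4231}
$X_w$ is an irreducible component of \eqref{Eq:SQG} for some $(q_a)$ and $(r_a)$ if and only if $w$ avoids $4231$.
\end{lem}

\begin{proof}
We may assume that $0<f_1<\dots<f_n<m$. Following \cite{CFR2}, call a permutation $u$ \emph{compatible} if, for all $a$, we have $u(k)\le r_a$ for $k\le f_a$ and $u(k)>q_a$ for $k>f_a$. The compatible permutations form a lower ideal in the Bruhat order, and its maximal elements index the components.

Let $w$ be compatible, and let $k_1<k_2<k_3<k_4$ satisfy $w(k_1)>w(k_3)>w(k_2)>w(k_4)$. Exchanging the values at $k_2$ and $k_3$ gives a larger permutation. It is compatible, since an upper bound imposed at $k_2$ is also imposed at $k_1$, and a lower bound imposed at $k_3$ is also imposed at $k_4$. So $w$ is not maximal.

Conversely, put $r_a=\max_{k\le f_a}w(k)$ and $q_a=\min_{k>f_a}w(k)-1$. Then $w$ is compatible. If it is not maximal, there are $k_2<k_3$ with $w(k_2)<w(k_3)$ such that exchanging these values gives a compatible permutation. The positions $k_2$ and $k_3$ lie in different blocks. Let $f_a$ be the end of the block of $k_2$. Then $w(k_3)\le r_a$, so $w(k_1)>w(k_3)$ for some $k_1\le f_a$. Since $w$ decreases on blocks, $k_1<k_2$. Symmetrically, $w(k_4)<w(k_2)$ for some $k_4>k_3$. So $w$ contains $4231$.
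\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) are clear. Assume (2). A maximal torus of $\Aut(M)$ is the torus $T$ of a decomposition into indecomposables, and nonzero subquotients of indecomposable representations of $\Gamma_n$ are indecomposable. So we may assume that $M=M_Z=\bigoplus_iM(i)$, where $M(i)$ is indecomposable with support an interval $\sigma_i$. Call $i,j$ \emph{linked} if they are linked at some vertex.

\smallskip
(a) \emph{Linked indices $i,j$ are linked at every $b\in\sigma_i\cap\sigma_j$.} The map $\phi$ of Proposition~\ref{Prop:thin} is a nonzero multiple of a standard map, so $\phi_b\ne0$. By \eqref{Eq:general}, the automorphism $1+\phi$ moves a general point of $Y_b$. Thus $E_{ij}$ preserves $W_b$ and is nonzero on it, which proves (a).

\smallskip
(b) \emph{Let $i_0,\dots,i_r$ be distinct indices, with consecutive ones linked. If $\sigma_{i_0}$ meets $\sigma_{i_r}$, then $i_0$ and $i_r$ are linked.} We use induction on $r\ge1$. Let $r\ge2$, and choose $s$ such that the right endpoint $b$ of $\sigma_{i_s}$ is minimal. Every $\sigma_{i_t}$ which meets $\sigma_{i_s}$ contains $b$. If $0<s<r$, then $i_{s-1}$ and $i_{s+1}$ are linked, by (a) and transitivity at $b$, and we can omit $i_s$. If $s=0$, then $b\in\sigma_{i_1}\cap\sigma_{i_r}$, so $i_1$ and $i_r$ are linked by induction. We conclude by (a) and transitivity at $b$. The case $s=r$ is symmetric.

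\smallskip
Let $K_1,\dots,K_s$ be the classes of the equivalence relation generated by linking, and put $C_t=\bigoplus_{i\in K_t}M(i)$. By (b), two distinct indices of $K_t$ are linked or have disjoint supports. In both cases the supports are comparable, in the first by Proposition~\ref{Prop:thin}. So $C_t$ is catenoid. By the basis exchange axiom, $|I\cap K_t|$ does not depend on $I\in\cB_a$. Hence the subtorus scaling $C_t$ acts trivially on $Z$, and $Z\subset\prod_t\Gr(C_t)$.

For distinct $i,j\in K_t$ with $\sigma_i\le\sigma_j$, let $\phi_{ij}:M(j)\to M(i)$ be the standard map. If $\sigma_i<\sigma_j$, then $1+\bC\phi_{ij}$ preserves $Z$. Indeed, either $\phi_{ij}=0$, or Proposition~\ref{Prop:thin} applies and $\Hom(M(i),M(j))=0$. Now consider the indices of $K_t$ with a given support. The relation ``$1+\bC\phi_{ij}$ preserves $Z$'' holds in at least one direction for each pair, by Proposition~\ref{Prop:thin}. It is transitive on distinct indices, by taking commutators. So it contains a total order.

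It follows that $Z$ is stable under a product of Borel subgroups of the groups $\Aut(C_t)$. By Proposition~\ref{Prop:affine}, this product has finitely many orbits on $\prod_t\Gr(C_t)$, and they are products of Schubert cells. So $Z$ is the closure of one of them, which proves (3).

Finally, let $Z$ be an irreducible component satisfying (3). Since $\prod_t\Gr(C_t)$ embeds into $\Gr(M)$, each $Z_t$ is a component of $\Gr(C_t)$. By Lemma~\ref{Lem:4231}, $Z_t=X_{w_t}$ with $w_t$ avoiding $4231$. Then $Z\simeq X_w$ for the block diagonal permutation $w=w_1\oplus\dots\oplus w_s$, which also avoids $4231$. Conversely, every such $X_w$ is a component of a quiver Grassmannian \eqref{Eq:SQG}, by the same lemma.
\end{proof}

\end{document}
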